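# Quantitative hyperproperties without model counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkbeiner, Hahn and Torfah state that quantitative hyperproperties can be model checked in space logarithmic in the bound $n$ and polynomial in the Kripke structure $K$. We give a proof that uses one pigeonhole argument and one observation about sorted lists. The work space of our algorithm is bounded independently of $n$. We also determine how far the statement is true. The polynomial bound in $K$ needs a restriction on quantifier prefixes, and we prove it for every prefix class in which it holds. A single bound polynomial in $|K|$ and $\log n$ is impossible unless PSPACE = NEXP.

## 1. Statement and previous work

A *quantitative hyperproperty* [1] is a formula

$$\Phi=\forall\pi_1\dots\forall\pi_k.\ \varphi\to(\#\sigma{:}A.\,\psi\ \triangleleft\ n),\qquad \triangleleft\in\{\le,<,\ge,>,=\},$$

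where $\varphi,\psi$ are HyperLTL formulas and $A$ is a set of atomic propositions. For a $k$-tuple $y$ of traces of $K$, let $L_y$ be the set of $A$-projections of those traces $\sigma$ of $K$ for which $(y,\sigma)$ satisfies $\psi$. Put $c(y)=|L_y|\in\mathbb N\cup\{\infty\}$. Then $K\models\Phi$ means that $c(y)\triangleleft n$ for every $y$ satisfying $\varphi$.

The input consists of $K$ and $n$, with $n$ in binary. The rest of $\Phi$ is fixed, and propositions not occurring in $\Phi$ are ignored.

**Previous work.** The main theorem of [1] (Theorem 5 there) says that $K\models\Phi$ "can be decided in logarithmic space in the quantitative bound $n$ and in polynomial space in the size of $K$". Its argument has three stages:

1. Detect infinite counts by "doubly pumped lassos".
2. Bound the finite counts.
3. Run a maximum or minimum model counting algorithm backwards from the accepting components of an automaton.

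I know of no other proof. The later method of [2] is deductive and semi-automatic. Expanding $\Phi$ into plain HyperLTL [1, 3] builds an automaton with $|K|^{\Theta(n)}$ states, which must be complemented when $\triangleleft$ is $\ge$, $>$ or $=$.

Stage 2 also needs repair. Corollary 1 of [1] asserts that each finite count is at most $2^q$, where $q$ is the number of states of the automaton. But a two-state automaton accepts the pairs $(y,x)$ in which $x$ has exactly one 1, at a position where $y$ has a 1. For $y=1^\ell0^\omega$ the count is $\ell$. We use no result of [1].

**Results.** Call $\Phi$ *tame* if

- the quantifier prefix of $\varphi$ is in $\exists^*\forall^*$, and
- the prefix of $\psi$ is in $\exists^*$, or is in $\exists^*\forall^*$ with $\triangleleft\in\{\le,<\}$.

This includes quantitative non-interference, deniability, and all formulas with existential $\varphi$ and $\psi$.

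**Theorem 1.** *For every $\Phi$ there are computable functions $T,N$ and a deterministic algorithm that decides $K\models\Phi$ in work space*

$$\bigl(T(|K|)+\min\{n,N(|K|)\}\bigr)^{O(1)}.$$

*If $\Phi$ is tame, one can take $T(|K|)=|K|$.*

Thus one algorithm gives both bounds of [1].

- **In $n$.** For every $\Phi$ and $K$, the work space is bounded independently of $n$. The space is $O(\log n)$ even if storing $n$ is counted.
- **In $K$.** For tame $\Phi$ and every $n$, the space is polynomial in $|K|$. The degree does not depend on $n$.

The wording of [1] could also be read as claiming the second bound for non-tame formulas, or as claiming a joint bound such as $\mathrm{poly}(|K|)\cdot\log n$. I do not prove these readings. The first is false, and the second is false unless PSPACE = NEXP.

**Theorem 2.**

*(a) For fixed sets $I,O$, model checking quantitative non-interference, $\forall\pi.\ \#\sigma{:}O.\,\Box(\pi=_I\sigma)\le n$, is coNEXP-hard. So it is not decidable in space $\mathrm{poly}(|K|,\log n)$ unless PSPACE = NEXP.*

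*(b) For every non-tame choice of $\triangleleft$ and of prefixes for $\varphi,\psi$, some fixed $\Phi$ of that shape, with $n\le2$, is EXPSPACE-hard to model check. So it is not decidable in space polynomial in $|K|$.*

**What is new.** The contributions are the proof in Section 3, the bound it gives, and Theorem 2(a). The proof treats maxima, minima and infinite counts by a single pumping step. It needs no classification of lassos, no component analysis and no counting algorithm.

Some ingredients are classical. Pumping between positions with equal reachable and co-reachable sets comes from the theory of ambiguity [4, 5]. For transducers on finite words, Weber [6] proved a sharper analogue of Lemma 3(b). Running several copies of a transducer, as in Lemma 4(a), goes back to [7]. Theorem 2(b) is an easy consequence of known lower bounds [8, 9].

## 2. Standard tools

"Automaton" means nondeterministic Büchi automaton. Call an automaton *$s$-small* if its states and letters are coded by $s$-bit strings, and its initial states, accepting states and transitions can be recognised in space $s$. We use three standard facts.

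- **Emptiness.** Whether $r$ given $s$-small automata accept a common word is decidable in deterministic space $\mathrm{poly}(r+s)$. One guesses an accepting lasso of the product and applies Savitch's theorem [10, 11].
- **Complementation.** An $s$-small automaton with $q$ states has a $\mathrm{poly}(s+q)$-small complement [12].
- **Translation.** The tuples of traces of $K$ satisfying a fixed HyperLTL formula are accepted by an automaton computable from $K$. Each $\exists$ costs a product with $K$ and a projection, and each negation in the prefix costs a complementation [3, 10].

So a prefix $\exists^*$ gives an automaton constructible in polynomial time. A prefix $\exists^*\forall^*=\exists^*\neg\exists^*\neg$ gives a $\mathrm{poly}(|K|)$-small automaton.

Let $Y=(2^{AP})^k$ and $X=2^A$. Translate $\varphi$ into an automaton $G$ over $Y$. Translate $\psi$ and project $\sigma$ to $A$, obtaining an automaton $B$ over $Y\times X$ with

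$$L_y=\{x\in X^\omega:(y,x)\in L(B)\}.$$

We must decide whether $c(y)\triangleleft n$ for all $y\in L(G)$.

## 3. Proof of Theorem 1

### All large bounds give the same answer

**Lemma 3.** *Let $G$ and $B$ have at most $q$ states each, and put $M=q\,2^{q^2+q}$.*

*(a) If $c$ is finite somewhere on $L(G)$, then $c\le|X|^M$ somewhere on $L(G)$.*

*(b) If $c>|X|^M$ somewhere on $L(G)$, then $c$ has no finite upper bound on $L(G)$.*

*Proof.* Call position $i$ a *fork* of $y$ if two words of $L_y$ first differ at $i$. Let $b(y)$ be the number of forks. Then

$$b(y)\le c(y)\le|X|^{b(y)}.\tag{1}$$

The left inequality holds because the number of length-$i$ prefixes of words in $L_y$ never decreases with $i$ and grows at each fork. The right one holds because a word of $L_y$ is determined by its letters at the forks.

Define two sets at each position $i$.

- $P_i$ is the set of pairs of states of $B$ that are both reachable from initial states by reading $y_0\dots y_{i-1}$ with one common word of $X^i$.
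- $Z_i$ is the set of states from which $B$ accepts $y_iy_{i+1}\dots$ with some word of $X^\omega$.

The set $P_{i+1}$ is determined by $(P_i,y_i)$, and $Z_i$ is determined by $(y_i,Z_{i+1})$. Whether $i$ is a fork is determined by $(P_i,y_i,Z_{i+1})$: it is one exactly when the two states of some pair in $P_i$ have transitions into $Z_{i+1}$ on letters $(y_i,\alpha)$ and $(y_i,\alpha')$ respectively, with $\alpha\ne\alpha'$.

Suppose $y\in L(G)$ and $b(y)>M$. Fix an accepting run $g_0g_1\dots$ of $G$ on $y$. By the pigeonhole principle, two forks $i<j$ satisfy

$$(g_i,P_i,Z_i)=(g_j,P_j,Z_j).$$

Write $y=uvw$ with $|u|=i$ and $|uv|=j$. For every $\ell\ge0$, the word $uv^\ell w$ is in $L(G)$. Compute its sets $P$ forwards from the start, and its sets $Z$ backwards from $w$. Each letter has the same $P$ before it and the same $Z$ after it as the letter of $y$ that it copies. So the forks of $uv^\ell w$ are exactly the copies of forks of $y$. The block $v$ contains the fork $i$.

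(a) Choose $y\in L(G)$ with $b(y)$ least. By (1), $b(y)$ is finite. If $b(y)>M$, then $uw$ has fewer forks, a contradiction. Hence $c(y)\le|X|^M$.

(b) If $c(y)>|X|^M$, then $b(y)>M$ by (1). Hence $c(uv^\ell w)\ge b(uv^\ell w)\ge\ell$ for every $\ell$. ∎

It follows that **the answer is the same for all $n>|X|^M$**. For $\le$ and $<$, it is yes exactly when $c$ has a finite upper bound on $L(G)$. For $\ge$ and $>$, it is yes exactly when $c$ is infinite throughout $L(G)$. Equality is the conjunction of $\le$ and $\ge$.

### A given bound is checked by a sorted list

**Lemma 4.** *Let $G$ and $B$ be $s$-small, let $B$ have $q_B$ states, and let $r\in\mathbb N$.*

*(a) Whether some $y\in L(G)$ has $c(y)\ge r$ is decidable in space $\mathrm{poly}(s+r)$.*

*(b) Whether some $y\in L(G)$ has $c(y)\le r$ is decidable in space $\mathrm{poly}(s+q_B+r)$.*

*Proof.* Order $X^\omega$ lexicographically. A two-state automaton checks $x<x'$. We run automata on words $(y,x_1,\dots,x_r)$.

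(a) Test whether the conditions $y\in L(G)$, $x_i\in L_y$ for all $i$, and $x_1<\dots<x_r$ can hold together. This is an emptiness test for at most $2r+1$ automata.

(b) Put $x_0=-\infty$ and $x_{r+1}=+\infty$. Let $C$ accept when some $x\in L_y$ lies in a *gap*, meaning $x_i<x<x_{i+1}$ for some $0\le i\le r$. The automaton $C$ guesses $i$ and $x$, and runs $B$ and two comparisons. So it has $O((r+1)q_B)$ states.

If $c(y)\le r$, list $L_y$ in increasing order, repeating the last word as needed. If $L_y$ is empty, take any list. In both cases $C$ rejects.

Conversely, any word $x$ missing from a list lies in one of its gaps: take the largest $i$ with $x_i<x$. So if $C$ rejects, then $L_y\subseteq\{x_1,\dots,x_r\}$ and $c(y)\le r$.

It therefore suffices to test whether $G$ and the complement of $C$ accept a common word. ∎

### The algorithm

Choose a space-constructible $s=s(|K|)\ge|A|$ such that $G$ and $B$ are $s$-small. For tame $\Phi$, take $s$ polynomial. Apply Lemma 3 with $q=2^s$. Since $|A|M<2^{4q^2}$,

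$$|X|^M<N:=2^{2^{2^{2s+2}}}.$$

**Step 1.** Copy the digits of $n$ to the work tape, most significant first, stopping early if the number copied is at least $N$. This test does not require writing $N$ down: take $\lfloor\log_2\rfloor$ three times and compare with $2s+2$. The copied number $n'$ is at most $\min\{n,2N\}$. Either $n'=n$ or both are at least $N$, so they give the same answer.

**Step 2.** Use Lemma 4 to look for $y\in L(G)$ violating $c(y)\triangleleft n'$. For $\le$ and $<$, use part (a) with $r=n'+1$ and $r=n'$ respectively. For $\ge$ and $>$, use part (b) with $r=n'-1$ and $r=n'$ respectively; the condition $\ge0$ needs no test. For $=$, check both $\le$ and $\ge$.

The space is polynomial in $2^s+n'$, so $T=2^s$ works for every $\Phi$. For tame $\Phi$, part (b) is used only when $\psi$ is existential, and then $q_B$ is polynomial in $|K|$. The space is then polynomial in $|K|+n'$. This proves Theorem 1. ∎

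## 4. Proof of Theorem 2

This section is not needed for Theorem 1. It rules out the two stronger readings.

### (a) No joint polynomial bound

Let $E$ be a Boolean circuit with $2m$ inputs and $h$ gates of fan-in at most two. A map $f:\{0,1\}^m\to\{\text{red},\text{green},\text{blue}\}$ is *proper* if $f(a)\ne f(a')$ whenever $E(a,a')=1$. Deciding whether a proper map exists is succinct 3-colourability, which is NEXP-complete [13].

We build a nondeterministic machine that reads one letter and prints one symbol per step. Its input letters are $1,\dots,m$ and the three colours. It prints blanks unless stated otherwise.

**Lookups.** A *lookup* does the following for $j=m,\dots,1$. It spends one step choosing and printing a bit, ignoring that step's input. If the bit is 1, it then skips the input up to and including the next letter $j$. After these $m$ rounds it reads one more letter and returns it as a colour, treating a non-colour as red.

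On input $y$, the lookup with choices $a\in\{0,1\}^m$ either skips forever or returns a colour $f_y(a)$. So every input defines a partial map $f_y$.

Every total map arises in this way. For $f$ on $\{0,1\}^j$, let $W(f)$ be its single value if $j=0$, and otherwise put

$$W(f)=j\,W(f_0)\,j\,W(f_1),\qquad f_e(a)=f(ea).$$

Since $W(f_0)$ contains no letter $j$, induction shows that $f_y=f$ whenever $f$ is defined on $\{0,1\}^m$ and $y$ begins with $W(f)$.

**The machine.** It chooses a gate $\gamma$ without printing it. It runs two lookups simultaneously on the same input, printing their choices $a,a'$ on separate tracks. When both have returned, it chooses and prints $z\in\{0,1\}^h$, a list of claimed gate values. In the next step it may, but need not, print ✓ if one of the following holds:

- the two colours differ;
- $z$ gives the output gate the value 0;
- the value of $\gamma$ in $z$ is inconsistent with the values of its inputs in $(a,a',z)$.

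The machine remembers only $\gamma$, three counters, two colours and a constant number of bits. So it can be constructed in polynomial time.

**The count.** Fix $y$ and put $t=2m+h$. Call $(a,a',z)$ *good* if both lookups return and some $\gamma$ permits ✓. Each triple determines the output apart from ✓; unused bits are ignored if a lookup never returns. So a good triple accounts for two outputs, and any other triple for one. If all triples are good, each is printed in full, and these outputs are all distinct. Hence $y$ has at least $2^{t+1}$ outputs exactly when all triples are good.

An incorrect $z$ has an inconsistent gate, and the correct $z$ has none. So all triples are good exactly when $f_y$ is total and proper. A proper map therefore exists exactly when some input has more than $n=2^{t+1}-1$ outputs. This $n$ has $t+1$ binary digits.

Finally, code the input letters by binary blocks of equal length, with spare codes meaning red, and print blanks until each block is complete. Record the last bit read and the last symbol printed in the state, and use them as its label. This gives a Kripke structure of polynomial size over fixed sets $I,O$. It violates quantitative non-interference with bound $n$ exactly when a proper map exists. ∎

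### (b) Tameness is necessary

Haase and Piórkowski [9] prove that the following problem is EXPSPACE-complete. The input is an NFA that recognises a relation $R$ on finite words by reading pairs synchronously, with the shorter word padded. The question is whether $\exists u\,\forall v.\ (u,v)\in R$.

Code the letters and the padding symbol by binary blocks of equal length. From its initial state, let $K$ enter one of two parts.

- The first spells any word on proposition $p$. After any number of letters it may switch to spelling padding forever, with proposition $d$ true.
- The second spells, on propositions $p$ and $p'$, the label of any path of the NFA from an initial state. At a final state it may switch to spelling padding forever on both, with proposition $e$ true.

Delete states from which no infinite path starts. The instance is positive exactly when $K\models\exists\pi\forall\rho\exists\tau.\,\theta$, where

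$$\theta=\Diamond d_\pi\wedge\Bigl(\Diamond d_\rho\to\bigl(\Diamond e_\tau\wedge\Box(p_\tau\leftrightarrow p_\pi)\wedge\Box(p'_\tau\leftrightarrow p_\rho)\bigr)\Bigr).$$

For $A=\emptyset$, the count is 1 if some trace satisfies $\psi$, and 0 otherwise. So each of the following expresses the negation of $\exists\pi\forall\rho\exists\tau.\,\theta$:

1. $\forall\pi.\ (\forall\rho\exists\tau.\,\theta)\to(\#\sigma{:}\emptyset.\,\mathit{true}\ \triangleleft\ n)$, with $n\in\{0,2\}$ chosen so that $1\triangleleft n$ is false.
2. $\forall\pi.\ (\#\sigma{:}\emptyset.\ \forall\rho\exists\tau.\,\theta)\le0$, or the same with $<1$.
3. $\forall\pi.\ (\#\rho{:}\emptyset.\ \forall\tau.\,\neg\theta)\ge1$, or the same with $>0$ or $=1$.

A prefix outside $\exists^*\forall^*$ contains $\forall\exists$, and a prefix outside $\exists^*$ contains $\forall$. So, up to dummy quantifiers, these formulas cover every non-tame shape. EXPSPACE is closed under complement, and it strictly contains PSPACE by the space hierarchy theorem. ∎

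## References

[1] B. Finkbeiner, C. Hahn, H. Torfah. Model checking quantitative hyperproperties. CAV 2018. arXiv:1905.13514.

[2] S. Sahai, P. Subramanyan, R. Sinha. Verification of quantitative hyperproperties using trace enumeration relations. CAV 2020. arXiv:2005.04606.

[3] B. Finkbeiner, M. N. Rabe, C. Sánchez. Algorithms for model checking HyperLTL and HyperCTL\*. CAV 2015.

[4] A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theoretical Computer Science* 88 (1991).

[5] S. Kiefer, F. Mazowiecki, A. Ryzhikov, A. Wiśniewski. Stronger bounds on the degree of ambiguity of finite automata. arXiv:2610.08525 (2026).

[6] A. Weber. On the valuedness of finite transducers. *Acta Informatica* 27 (1990).

[7] E. Gurari, O. Ibarra. A note on finite-valued and finitely ambiguous transducers. *Mathematical Systems Theory* 16 (1983).

[8] M. N. Rabe. *A Temporal Logic Approach to Information-Flow Control.* PhD thesis, Saarland University, 2016.

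[9] C. Haase, R. Piórkowski. Universal quantification makes automatic structures hard to decide. *Logical Methods in Computer Science* 22(1) (2026). arXiv:2306.10432.

[10] M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Information and Computation* 115 (1994).

[11] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4 (1970).

[12] O. Kupferman, M. Y. Vardi. Weak alternating automata are not that weak. *ACM Transactions on Computational Logic* 2 (2001).

[13] C. H. Papadimitriou, M. Yannakakis. A note on succinct representations of graphs. *Information and Control* 71 (1986).
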